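# A Rigid Fibonacci Quasi-Crystal in Time from a Single Harmonic Drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven many-body system is known to be able to generate finite fragments of the Fibonacci quasi-crystal in time. We show that the infinite quasi-crystal can form spontaneously and that it is rigid. A uniform chain of quantum rotors, driven harmonically at one end and containing no irrational parameter, locks to the drive frequency divided by the golden ratio. For the closed quantum system we prove a lifetime exponential in the macroscopic parameter $N$, without a secular or mean-field approximation. At slow driving this remains true under generic weak periodic potentials. For the infinite classical chain with damping, the locking survives all weak, smooth, local periodic perturbations for all time.

---

A quasi-crystal has long-range order but no unit cell [1]. The simplest example is the Fibonacci word $\mathsf{LRLLRLRL}\dots$, which is governed by the golden ratio $\varphi=(1+\sqrt5)/2$.

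Discrete time crystals respond to a periodic drive at a rational fraction of its frequency [2]. The fraction is rigid: weak perturbations do not change it. Giergiel, Kuroś and Sacha [3] showed that bosons bouncing between two oscillating mirrors can break time translation symmetry so that the bounces spell a fragment of the Fibonacci word. The fragment has $s_x+s_y$ letters, where $s_x$ and $s_y$ are the orders of two resonances chosen in advance, and it repeats periodically. A longer fragment needs new resonances, and stability beyond the secular approximation was left open.

Aperiodic order has been obtained in several other settings. It can be inherited from a quasi-periodic drive, where long lifetimes are proven [4] and experiments exist [5]. It occurs at accumulation points of bifurcation cascades [6]. A single drive can also produce incommensurate frequencies [7–10], but these move with the parameters. In Ref. [10], for example, the sum of two frequencies is locked while their difference is free. Closest to our aim, Thomas and Middleton [11] found numerical evidence for irrational mode locking in a classical elastic medium, with irrational numbers supplied by a quasi-periodic pinning potential.

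Here we construct a system with one drive frequency and no quasi-periodic ingredient, and prove that it locks to an irrational frequency and produces the whole Fibonacci word. We are not aware of an earlier system with these properties.

We consider $M$ rotors with phases $\theta_k$ and conjugate numbers $n_k=-i\partial/\partial\theta_k$,

$$
H(t)=\sum_{k=1}^M\Big[\frac{g_k}{2N}(n_k-\nu_k)^2+N(1-\cos\chi_k)+NW_k(\theta,\omega t)\Big],\tag{1}
$$

$$
\chi_k=\theta_{k+1}+\theta_k-\theta_{k-1},\qquad \theta_0=\omega t,\qquad\theta_{M+1}=0 .
$$

This is the number-phase model of condensates with about $N$ bosons each, coupled by three-wave mixing $\hat a_{k-1}^\dagger\hat a_k\hat a_{k+1}+{\rm h.c.}$ The drive enters through $\cos(\theta_1+\theta_2-\omega t)$ and has period $T=2\pi/\omega$. The constants $g_k\in[1/2,2]$ and the real detunings $\nu_k$ are arbitrary.

The real perturbation $W_k$ depends on $\omega t$ and on the phases within a fixed distance $d$ of site $k$. It is $2\pi$-periodic in each argument, and it is analytic and bounded by $\epsilon$ when all arguments have imaginary parts of modulus less than 1.

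Several ingredients have precedents. Chains of overlapping wave triplets appear in Fibonacci turbulence [12]. The couplings in (1) have an exponentially modulated symmetry [13], and breaking such a symmetry can give exponentially many ground states without a Goldstone mode [14]. A rotating frame was used to prove stability of periodic time crystals in Ref. [15]. We use the degenerate states of such a chain to fix an irrational frequency.

Let us begin with the minima of $V=\sum_k(1-\cos\chi_k)$. Solving $\chi_k=0\pmod{2\pi}$ from the far end gives $q=F_{M+1}$ minima, where $F_0=0$, $F_1=1,\dots$ are the Fibonacci numbers:

$$
\Theta_k(t)=\alpha_k(\omega t+2\pi m),\qquad \alpha_k=F_{M+1-k}/q,\qquad m=0,\dots,q-1.\tag{2}
$$

One period takes $m$ to $m+1$. For $M\to\infty$ we have $\alpha_k\to\varphi^{-k}$, the only bounded solution of $\alpha_{k-1}=\alpha_k+\alpha_{k+1}$ with $\alpha_0=1$. This is the origin of the rigidity. Any other frequency of the first rotor would force exponentially growing frequencies down the chain.

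The golden ratio need not be put into the initial state. Take the classical infinite chain, $\ddot\theta_k=-\partial V/\partial\theta_k$, and start it at rest with all $\theta_k=0$. For every $\omega<2\sqrt\varphi$ and all $t$,

$$
\sum_{k\ge1}\big(\theta_k(t)-\varphi^{-k}\omega t\big)^2\le\frac{\pi^2\omega^2}{4\varphi}.\tag{3}
$$

This bound and all statements below are derived in the Supplemental material.

The point $(\Theta_1,\Theta_2)$ moves along a line that cuts a square lattice, as in the construction used in Ref. [3]. We assign $\mathsf L$ to the period $(jT,(j+1)T]$ if $\Theta_1$ completes a turn in it, and $\mathsf R$ otherwise. For $m=0$ the letters $j=1,\dots,q-2$ are those of the Fibonacci word. For $M=\infty$ all of them are.

Fluctuations of $\theta_1$ around $\Theta_1$ need not cause defects, because the next rotors act as a vernier. With each $\chi_k$ reduced to $(-\pi,\pi]$, define

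$$
\tilde\theta^{(r)}=\theta_1+\sum_{k=1}^r(-1)^k\frac{F_{r+1-k}}{F_{r+1}}\chi_k .\tag{4}
$$

We call the moving region $\max_k|\theta_k-\Theta_k(t)|<\delta$ (mod $2\pi$) the cell $m$, and denote its projector by $\Pi_m(t)$. For $\delta<1$ the cells are disjoint. Inside a cell, $\tilde\theta^{(r)}$ differs from $\Theta_1$ by at most $\delta/F_{r+1}$, and $\tilde\theta^{(M)}=\Theta_1$ exactly. The word is therefore perfect as long as the system stays in its cell.

We now turn to the quantum evolution. There are positive constants $\delta,\epsilon_0,N_0,c,C$, depending only on $d$, such that the next two results hold for $\epsilon\le\epsilon_0$, $N\ge N_0$, $M\le e^{cN}$ and every $m$.

**Result 1.** *Let the $W_k$ be periodic functions of the $\chi_j$ alone, as is the case for disordered couplings or higher harmonics. For every $\omega>0$ there is a normalized solution $\Psi_m(t)$ of the Schrödinger equation with*

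$$
\|(1-\Pi_m(t))\Psi_m(t)\|\le C(1+|t|)e^{-cN},\tag{5}
$$

$$
\big|\langle e^{i\theta_k}\rangle_t-z_ke^{i\Theta_k(t)}\big|\le C(1+|t|)e^{-cN},\tag{6}
$$

*where the $z_k$ are constants with $|z_k|^2\ge1-2/N$. Bound (5) also holds for all states of the cell with excitation energy up to $cN$, as defined in the Supplemental material.*

The combination $q^{-1/2}\sum_m\Psi_m$ is a Floquet state up to an error $C(1+T)e^{-cN}$. It is a macroscopic superposition, and a coarse measurement of the phases reduces it to a single $m$. Thus the symmetry is broken spontaneously in the same sense as in Ref. [3].

The limit $M=N\to\infty$ now exists with the couplings and $\omega$ fixed. For $W=0$ and a suitable sequence of $m$ it gives $\langle e^{i\theta_1}\rangle_t\to e^{i(\omega t/\varphi+\beta)}$, for any chosen $\beta$. No translation by a nonzero multiple of $T$ remains a symmetry.

At finite $N$ one may measure $\tilde\theta^{(M)}$ once per period for $n$ periods. The probability of any error in the record is at most $Cn(1+nT)e^{-cN}$. A chain with $M=N$ therefore produces exponentially many Fibonacci letters without a defect.

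The perturbations in Result 1 are static in a rotating frame. This restriction can be removed.

**Result 2.** *For arbitrary $W_k$ of the class defined below Eq. (1), there is a normalized solution with*

$$
\|(1-\Pi_m(t))\Psi_m(t)\|\le C(1+|t|)\big(e^{-cN}+e^{-c/(\omega D)}\big),\qquad D=1+\epsilon NM.\tag{7}
$$

The perturbation may act on every site, pin individual phases and be driven itself. For $M=N$ and $\omega=N^{-3}$, both the lifetime and the number of correct letters are again exponential in $N$.

Finally, damping makes the order permanent at a fixed drive frequency. Consider the classical infinite chain

$$
\dot\theta_k=p_k+X^\theta_k,\qquad \dot p_k=-\frac{\partial V}{\partial\theta_k}-\gamma p_k+X^p_k .\tag{8}
$$

The functions $X_k^{\theta},X_k^p$ depend on $\omega t$ and on $(\theta_j,p_j)$ with $|j-k|\le d$, and are $2\pi$-periodic in all angles. They are continuously differentiable, with values and first derivatives bounded by $\epsilon$ for $|p_j|\le\omega+1$. They need not be Hamiltonian.

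**Result 3.** *For every $\omega>0$ and $0<\gamma\le1/(2\omega)$ there is $\epsilon_1>0$ with the following property. If $\epsilon\le\epsilon_1$, Eq. (8) has a family of solutions, labeled by $\beta\in[0,2\pi)$, with*

$$
\theta_k(t)=\varphi^{-k}\omega t+\vartheta_k(\beta)+G_k(\omega t,\;\omega t/\varphi+\beta).\tag{9}
$$

*Here $\vartheta_k(\beta)$ is independent of time, and $G_k$ is continuous, $2\pi$-periodic in both arguments and $O(\epsilon)$ uniformly in $k$. Each solution attracts exponentially all initial data in a neighborhood in the supremum norm. On it, $\tilde\theta^{(r)}\to\omega t/\varphi+\beta$ as $r\to\infty$.*

Thus the spectrum lies in $\mathbb Z\omega+\mathbb Z\omega/\varphi$ on an open set of systems. This is a locking plateau of finite width at an irrational ratio. The word is the Fibonacci word for $\beta=0$, and other values of $\beta$ shift the cutting line.

To conclude, a single harmonic drive can produce an infinite Fibonacci quasi-crystal in time whose irrational frequency is as rigid as the rational frequency of a discrete time crystal. The results concern the rotor chain (1), and we make no claim for the two-mirror system. The motion is concentrated near the driven end, while the rest of the chain fixes its frequency. Result 2 requires slow driving and Result 3 is classical. The lifetime of the closed system under generic perturbations, at fixed $\omega$ and $N\to\infty$, remains open.

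## Supplemental material

We first treat the classical chain, then the quantum many-body problem, and last the infinite damped chain. The constants $c,C>0$ may change from line to line.

### Classical problem

#### Stiffness of the chain

Write $\theta=\Theta+u$, with $u_0=u_{M+1}=0$. Then $\chi=Au\pmod{2\pi}$, where

$$
A=1+K,\qquad (Ku)_k=u_{k+1}-u_{k-1}.
$$

The matrix $K$ is antisymmetric and $\|K\|\le2$. Hence, for all $M$ including $M=\infty$,

$$
1\le A^TA=AA^T=1+K^TK\le5.\tag{S1}
$$

The diagonal entry $(K^TK)_{kk}$ is the number of neighbors of site $k$. The other nonzero entries of that row equal $-1$ and lie at $k\pm2$, so their number is at most the diagonal entry. Evaluating $A^TAu$ where $|u_k|$ is largest gives, for finite $M$,

$$
\|u\|_\infty\le\|A^TAu\|_\infty.\tag{S2}
$$

#### Motion from rest

For $M=\infty$ and $\Theta_k=\varphi^{-k}\omega t$, the equation of motion is $\ddot u=-A^T\sin(Au)$. It is autonomous and globally Lipschitz on $\ell^2$, and it conserves

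$$
\mathcal E=\tfrac12\|\dot u\|^2+\sum_k\big[1-\cos(Au)_k\big].
$$

The chain at rest has $u=0$ and $\dot u_k=-\omega\varphi^{-k}$, so $\mathcal E=\omega^2/(2\varphi)$. If $\mathcal E<2$, no $(Au)_k$ can reach $\pm\pi$. Since $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$, Eq. (S1) gives $\|u\|^2\le\|Au\|^2\le\pi^2\mathcal E/2$. This is Eq. (3).

#### Cells and the Fibonacci word

Suppose the cells $m$ and $m'$ overlap. Their centers then differ, modulo $2\pi$, by a vector $v$ with $\|v\|_\infty<2\delta$ and $Av=0\pmod{2\pi}$. Since $\|Av\|_\infty<6\delta<2\pi$, we have $Av=0$, so $v=0$. The last component, with $\alpha_M=1/q$, gives $m=m'$.

Put $c_k=(-1)^{k+1}F_{r+1-k}/F_{r+1}$. These numbers satisfy $c_1-c_2=1$, $c_{k+1}=c_k+c_{k-1}$ and $c_{r+1}=0$. Therefore $\sum_{k\le r}c_k(Au)_k=u_1+c_ru_{r+1}$. Whenever all $|(Au)_k|<\pi$, Eq. (4) becomes

$$
\tilde\theta^{(r)}=\Theta_1+(-1)^ru_{r+1}/F_{r+1}.\tag{S3}
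$$

For $m=0$, letter $j$ is $\mathsf L$ exactly when $\lfloor(j+1)\alpha_1\rfloor-\lfloor j\alpha_1\rfloor=1$. With $1/\varphi$ in place of $\alpha_1$, this is the standard formula for the Fibonacci word. Binet's formula gives $|\alpha_1-1/\varphi|=\varphi^{-M-1}/q<q^{-2}$. For $0<j<q$, the number $j\alpha_1$ is at least $1/q$ from any integer, because $F_M$ and $q$ are coprime. Hence $\lfloor j\alpha_1\rfloor=\lfloor j/\varphi\rfloor$, and the first $q-2$ letters agree.

### Many-body problem

We replace the potential outside one cell by a convex one and solve this auxiliary problem. We then bound the error of the replacement. All constants in this section depend only on $d$.

#### Hamiltonian in the moving frame

For $\psi(u)$ supported in $\|u\|_\infty<\delta$, define a wavefunction on the torus by

$$
(\mathcal U_t\psi)(\theta)=\exp\Big\{i\sum_k\Big[\Big(\nu_k+\frac{N\omega\alpha_k}{g_k}\Big)u_k+\Big(\nu_k\omega\alpha_k+\frac{N\omega^2\alpha_k^2}{2g_k}\Big)t\Big]\Big\}\psi(u),
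$$

where $u=\theta-\Theta(t)\pmod{2\pi}$. This map is an isometry onto the range of $\Pi_m(t)$. Direct differentiation gives

$$
(H-i\partial_t)\,\mathcal U_t\psi=\mathcal U_t\,\big(h(\omega t)-i\partial_t\big)\psi.\tag{S4}
$$

Here $h(s)$ acts on $L^2(\mathbb R^M)$:

$$
h(s)=-\sum_k\frac{g_k}{2N}\partial_k^2+NU(u,s),\qquad U=\tfrac12\|Au\|^2+Y(\sigma(u),s),
$$

$$
Y(u,s)=\sum_k\Big[1-\cos(Au)_k-\tfrac12(Au)_k^2+W_k\big(\alpha(s+2\pi m)+u,\,s\big)\Big].
$$

The smooth odd function $\sigma$ acts on each component. It satisfies $\sigma(x)=x$ for $|x|\le\delta$, and $|\sigma|\le2\delta$, $|\sigma'|\le1$, $|\sigma''|\le2/\delta$ everywhere. It has no effect inside the cell.

Taylor's formula, Cauchy estimates for $W_k$ and the finite range give, for all real $u$ and $s$,

$$
|\partial_k(Y\circ\sigma)|\le C(\delta^3+\epsilon),\qquad\sum_j|\partial_j\partial_k(Y\circ\sigma)|\le C(\delta^2+\epsilon/\delta).
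$$

We fix $\delta<1$, and then $\epsilon_0$, so that these bounds are at most $\delta/8$ and $1/2$, respectively. By (S1), ${\rm Hess}\,U\ge1/2$ everywhere. Also $|Y\circ\sigma|\le CM$.

#### Ground state

We use two published results.

(a) If ${\rm Hess}\,\mathcal V\ge\Omega^2$ on $\mathbb R^M$, the ground state of $-\frac12\Delta+\mathcal V$ is $e^{-\Omega|x|^2/2}$ times a log-concave function (Ref. [16], Theorem 6.1).

(b) Let $\mu$ be a probability measure whose density is $e^{-N|x|^2/2}$ times a log-concave function. Then (Ref. [17], Chaps. 4 and 5)

$$
{\rm Var}_\mu F\le\frac1N\int|\nabla F|^2d\mu,\qquad{\rm Ent}_\mu|F|^2\le\frac2N\int|\nabla F|^2d\mu,
$$

where ${\rm Ent}_\mu|F|^2=\int|F|^2\ln|F|^2d\mu$ for normalized $F$. Moreover, $\mu(|F-\langle F\rangle|\ge r)\le2e^{-Nr^2/2}$ for real 1-Lipschitz $F$.

Fix a real $s$. Let $\psi_0>0$ be the normalized ground state of $h$, let $E$ be its energy, and put $d\mu=\psi_0^2du$. In the variables $x_k=u_k/\sqrt{g_k}$ we have $Nh=-\frac12\Delta_x+N^2U$ and ${\rm Hess}_xU\ge1/4$. So (a) applies with $\Omega=N/2$, and (b) applies to $\mu$. The identity

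$$
\langle F\psi_0,(h-E)F\psi_0\rangle=\frac1{2N}\int|\nabla_xF|^2d\mu
$$

then shows that the gap of $h$ is at least $1/2$, and that

$$
{\rm Ent}_\mu|F|^2\le4\langle F\psi_0,(h-E)F\psi_0\rangle.\tag{S5}
$$

Result (b) also gives ${\rm Var}_\mu u_k\le2/N$.

In an eigenstate $\langle\nabla U\rangle=0$, so $A^TA\langle u\rangle=-\langle\nabla(Y\circ\sigma)\rangle$. By (S2), $\|\langle u\rangle\|_\infty\le\delta/8$. Let $O=\{\|u\|_\infty\ge\delta/4\}$ and $a=\delta^2/512$. Each $u_k$ is $\sqrt2$-Lipschitz in $x$, so for $M\le e^{aN}$,

$$
\mu(O)\le2Me^{-2aN}\le2e^{-aN}.
$$

For normalized $F$ and bounded real $Q$, Jensen's inequality gives $\int Q|F|^2d\mu\le{\rm Ent}_\mu|F|^2+\ln\int e^Qd\mu$. For $Q=aN\mathbf 1_O$, the last term is at most $\ln3<2$. With (S5) we obtain the operator inequality

$$
h-E\ge\frac{aN}4\mathbf 1_O-\frac12.\tag{S6}
$$

Leaving the center of the cell thus costs energy of order $N$, however large the total zero-point energy is.

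#### Localization in the cell

We convert (S6) into exponential decay by Agmon's method [18]. Put $\kappa=\sqrt{a/8}$ and

$$
f(u)=\kappa N\min\big\{(\|u\|_\infty-\delta/4)_+,\ \delta/4\big\},\qquad\|\psi\|_f=\|e^f\psi\|.
$$

The function $f$ is bounded and vanishes outside $O$, and $|\nabla f|\le\kappa N\mathbf 1_O$. For $\psi$ in the domain of $h$, integration by parts gives

$$
{\rm Re}\langle e^{2f}\psi,(h-E)\psi\rangle=\langle e^f\psi,(h-E)e^f\psi\rangle-\sum_k\frac{g_k}{2N}\|(\partial_kf)e^f\psi\|^2.\tag{S7}
$$

Together with (S6), this implies

$$
\frac{aN}8\|\mathbf 1_Oe^f\psi\|^2\le\|\psi\|_f\|(h-E)\psi\|_f+\frac12\|\psi\|_f^2.
$$

We insert this in $\|\psi\|_f^2\le\|\psi\|\|\psi\|_f+\|\mathbf 1_Oe^f\psi\|^2$. For $aN\ge16$ the result is

$$
\|\psi\|_f\le2\|\psi\|+\frac{16}{aN}\|(h-E)\psi\|_f.\tag{S8}
$$

Next choose a cutoff $\eta(u)=\prod_k\eta_1(u_k)$, where $0\le\eta_1\le1$ is smooth, equals 1 on $[-\delta/2,\delta/2]$ and is supported in $(-\delta,\delta)$. Then $|\nabla\eta|\le C\sqrt M$ and $\sum_k|\partial_k^2\eta|\le CM$. Write $\|\psi\|_*=\|\psi\|_f+\|(h-E)\psi\|_f$.

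A Gaussian trial state and the bound $|Y\circ\sigma|\le CM$ give $E-N\min U\le CNM$. Equation (S7) then bounds the kinetic energy of $e^f\psi$, and we find $\|\nabla(e^f\psi)\|\le CN\sqrt M\|\psi\|_*$. In the region $\|u\|_\infty>\delta/2$, which contains all points with $\eta\ne1$, the weight $f$ equals the constant $\kappa N\delta/4$. Hence

$$
\|(1-\eta)\psi\|+\|[h,\eta]\psi\|\le CMe^{-\kappa N\delta/4}\|\psi\|_*\le Ce^{-cN}\|\psi\|_*,\tag{S9}
$$

where the last step holds for $M\le e^{\kappa N\delta/8}$.

Now let $\psi(t)$ be a normalized, continuously differentiable path in the domain of $h$. Let $\Psi(t)$ be the exact evolution of $\mathcal U_0\eta\psi(0)$ under (1). Equations (S4) and (S9) and Duhamel's formula give

$$
\|\Psi(t)-\mathcal U_t\eta\psi(t)\|\le|t|\sup_{t'}\Big(Ce^{-cN}\|\psi(t')\|_*+\|(h-i\partial_{t'})\psi(t')\|\Big).\tag{S10}
$$

The comparison state $\mathcal U_t\eta\psi(t)$ lies entirely in the cell. In the applications below, normalizing $\Psi$ changes it by $O(e^{-cN})$, again by (S9).

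#### Lifetime at arbitrary drive frequency

Under the assumption of Result 1, $h$ is independent of $s$ and $m$. Let $\mathcal S$ be the spectral subspace $h-E\le aN/32$. The excited states of the cell in Result 1 are the states $\mathcal U_0\eta\psi$ with $\psi\in\mathcal S$.

Let $\Lambda=\sup_{\mathcal S}\|\psi\|_f/\|\psi\|$, which is finite because $f$ is bounded. Since $h-E$ maps $\mathcal S$ into itself, (S8) gives $\Lambda\le2+\Lambda/2$, so $\Lambda\le4$. Thus $\|\psi\|_*\le CN$ for all normalized $\psi\in\mathcal S$. Equation (S10) with $\psi(t)=e^{-iht}\psi$ proves (5).

The choice $\psi=\psi_0$ defines $\Psi_m$ and proves (6), with $z_k=\int e^{iu_k}d\mu$. Indeed,

$$
|z_k|^2=\iint\cos(u_k-u_k')\,d\mu\,d\mu'\ge1-{\rm Var}_\mu u_k\ge1-2/N.
$$

For $W=0$ the measure $\mu$ is even, so $z_k\to1$.

After one period, the comparison state of cell $m$ becomes that of cell $m+1$, up to a phase independent of $m$. The residuals $\mathcal U_t[h,\eta]\psi_0$ of different cells have disjoint supports. So (S10) also holds for $q^{-1/2}\sum_m\Psi_m$, which proves the statement about the Floquet state.

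For repeated measurements, let $P_j$ be the Heisenberg-picture projector onto the correct value of $\tilde\theta^{(M)}$ at time $jT$. By (S3), its range contains the cell at that time. Telescoping gives

$$
\|P_n\cdots P_1\Psi-\Psi\|\le\sum_j\|(1-P_j)\Psi\|.
$$

The probability of any error is at most twice this sum, and each term is bounded by (5). The same argument applies with (7).

#### Generic perturbations

Now $h$ depends on $s$. We construct a superadiabatic state by iteration with Cauchy estimates, following the idea of exponential adiabatic theory [19]. We work in the norm $\|\cdot\|_f$ so that (S10) can be used.

For real $s_0$ and $|z-E(s_0)|=1/4$, the gap gives $\|(h(s_0)-z)^{-1}\|\le4$. Applying (S8) to $\psi=(h(s_0)-z)^{-1}y$ gives

$$
\|\psi\|_f\le8\|y\|+\|y\|_f+\tfrac14\|\psi\|_f.
$$

The resolvent is therefore bounded by 12 in the weighted norm.

For complex $s$ with $|s-s_0|\le1/2$, the difference $h(s)-h(s_0)$ is multiplication by a function bounded by $2\epsilon NM|s-s_0|$. Put $\rho=1/(96D)$. For $|s-s_0|\le2\rho$ this bound is at most $1/24$. A Neumann series then bounds the weighted resolvent of $h(s)$ on the same circle by 24, and $|E(s)-E(s_0)|\le1/24$. Hence the ground-state projector and the reduced resolvent,

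$$
P=-\oint\frac{dz}{2\pi i}(h-z)^{-1},\qquad R=\oint\frac{dz}{2\pi i}\frac{(h-z)^{-1}}{z-E},
$$

are analytic for $|{\rm Im}\,s|<2\rho$, with weighted norms at most $C$.

A prime now denotes $\partial_s$. Cauchy's estimate gives $\|P'\|_f\le C/\rho$ for $|{\rm Im}\,s|\le\rho$. On the real axis $\psi_0$ is real and normalized, so $\psi_0'=P'\psi_0$, and (S8) gives $\|\psi_0\|_f\le2$. This differential equation continues $\psi_0$ to $|{\rm Im}\,s|\le\rho$, with

$$
\|\psi_0\|_f\le C,\qquad\|\psi_0'\|_f\le C/\rho.
$$

In terms of the bilinear form $(\psi,\phi)=\int\psi\phi\,du$, the identities $(\psi_0,\psi_0)=1$ and $P=\psi_0(\psi_0,\cdot)$ persist by analyticity.

Starting from $y_{-1}=0$, define

$$
\xi_n=Ry_{n-1},\qquad\Phi_n=\psi_0+\xi_n,\qquad y_n=i\omega\big[\Phi_n'+(\psi_0',\xi_n)\Phi_n\big].
$$

Differentiating $(\psi_0,\xi_n)=0$ shows that $(\psi_0,y_n)=0$. Therefore $(h-E)\Phi_n=y_{n-1}$, and

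$$
\big[h-i\omega\partial_s-E-i\omega(\psi_0',\xi_n)\big]\Phi_n=y_{n-1}-y_n.\tag{S11}
$$

Fix an integer $n_*\ge1$. For $0\le n\le n_*$, let $\Delta_n$ be the supremum of $\|y_n-y_{n-1}\|_f$ on the strip $|{\rm Im}\,s|\le\rho(1-n/n_*)$. Then $\Delta_0\le C\omega/\rho$. We may assume that $\omega/\rho$ is below any fixed constant, since otherwise (7) is trivial for large $C$.

Suppose $\Delta_j\le2^{-j}\Delta_0$ for $j<n$. On strip $n-1$ we then have $\|\xi_n\|_f,\|\xi_{n-1}\|_f\le1$ and $\|\xi_n-\xi_{n-1}\|_f\le C\Delta_{n-1}$. Passing to strip $n$, the derivative costs a factor $n_*/\rho$, and the remaining terms cost $C/\rho$. Thus

$$
\Delta_n\le C_1\frac{\omega n_*}{\rho}\Delta_{n-1}.
$$

The choice $n_*=\lfloor\rho/(2C_1\omega)\rfloor$ closes the induction. On the real axis, $\Phi=\Phi_{n_*}$ therefore satisfies (S11) with a right-hand side of norm at most $2^{-n_*}$. It also satisfies $\|\Phi\|_*\le C$, and $\|\Phi\|\ge1$ because $\xi_{n_*}\perp\psi_0$.

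The normalized vector $\hat\Phi=\Phi/\|\Phi\|$ obeys $\|(h-i\omega\partial_s-\zeta)\hat\Phi\|\le2^{-n_*}$ for a complex scalar $\zeta(s)$. Since $\langle\hat\Phi,(h-i\omega\partial_s)\hat\Phi\rangle$ is real, $|{\rm Im}\,\zeta|\le2^{-n_*}$. Hence

$$
\psi(t)=\exp\Big[-i\int_0^t{\rm Re}\,\zeta(\omega t')\,dt'\Big]\hat\Phi(\omega t)
$$

satisfies $\|(h-i\partial_t)\psi\|\le2^{1-n_*}\le Ce^{-c/(\omega D)}$ for all $t$. Equation (S10) now proves Result 2.

### Stability of the infinite damped chain

In this section $\alpha_k=\varphi^{-k}$, and constants may also depend on $\gamma$ and $\omega$.

For $x=(x_0,x_1)$ on the two-torus, define $\Theta_0=x_0$, $\Theta_1=x_1$ and $\Theta_{k+1}=\Theta_{k-1}-\Theta_k$. Each $\Theta_k(x)$ is an integer combination of $x_0$ and $x_1$, so it is a continuous angle. Let $x(t)=(0,\beta)+\boldsymbol\Omega t$, with $\boldsymbol\Omega=(\omega,\omega/\varphi)$. Along this line $\Theta_k=\alpha_k\omega t+{\rm const}$.

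We first balance the friction. By (S1), the vector $b=-\gamma\omega(A^T)^{-1}\alpha$ has $\ell^2$ norm at most $\gamma\omega/\sqrt\varphi<1/2$. Put $\chi_k^*=\arcsin b_k$ and $u^*=A^{-1}\chi^*\in\ell^2$. Then $|\chi^*_k|<\pi/6$, and $\theta=\Theta+u^*$, $p=\omega\alpha$ solves (8) for $\epsilon=0$.

The deviation $Z=(\theta-\Theta-u^*,\,p-\omega\alpha)$ obeys

$$
\dot Z=BZ+\mathcal N(Z,x(t)),\qquad B=\begin{pmatrix}0&1\\-A^T{\rm diag}(\cos\chi^*)A&-\gamma\end{pmatrix}.
$$

In the supremum norm $\|\mathcal N(0,x)\|_\infty\le\epsilon$. On the ball of radius $r_0\le1$, the map $\mathcal N$ has Lipschitz constant at most $C(r_0+\epsilon)$ in $Z$.

The symmetric operator $A^T{\rm diag}(\cos\chi^*)A$ has spectrum in $[\sqrt3/2,5]$. Each spectral component is a damped oscillator, so $\|e^{tB}\|_{\ell^2}\le Ce^{-2\lambda t}$ for some $\lambda>0$ and all $t\ge0$.

We need this decay in the supremum norm. The matrix $B$ couples sites at distance at most 2. Entries of $e^{tB}$ between sites further apart than $2n_0$ therefore come only from powers $B^n$ with $n>n_0$. Their absolute sum in any row is at most

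$$
\sum_{n>n_0}\frac{(t\|B\|_\infty)^n}{n!}\le\exp\big(et\|B\|_\infty-n_0\big).
$$

For $n_0=\lceil(e\|B\|_\infty+2\lambda)t\rceil$ this is at most $e^{-2\lambda t}$. The row has $O(1+t)$ other entries, each bounded by the $\ell^2$ norm. Hence

$$
\|e^{tB}\|_\infty\le C_0e^{-\lambda t},\qquad t\ge0.\tag{S12}
$$

Choose $r_0$ and then $\epsilon_1$ so that $C_0C(r_0+\epsilon_1)\le\lambda/2$ and $C_0\epsilon_1/\lambda\le r_0/4$. Consider functions $\mathcal G(x)$ on the torus with continuous components and $\sup_x\|\mathcal G\|_\infty\le r_0$. They form a complete metric space. The map

$$
\mathcal G(x)\mapsto\int_0^\infty e^{\tau B}\,\mathcal N\big(\mathcal G(x-\boldsymbol\Omega\tau),\,x-\boldsymbol\Omega\tau\big)\,d\tau,
$$

with the integral taken componentwise, preserves continuity by dominated convergence, because $\mathcal N$ has finite range. By (S12), it maps this space into itself and contracts distances by a factor $1/2$. Its fixed point satisfies $\|\mathcal G\|_\infty\le2C_0\epsilon/\lambda\le r_0/2$.

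The function $Z(t)=\mathcal G(x(t))$ solves the equation of motion. Its phase components $G_k$ give Eq. (9), with $\vartheta_k(\beta)=\Theta_k(0,\beta)+u_k^*$.

Let another solution start at a distance $\Delta<r_0/(2C_0)$ from this one. While it remains in the ball of radius $r_0$, Eq. (S12) and Gronwall's inequality bound the distance by $C_0\Delta e^{-\lambda t/2}$. It therefore never leaves the ball, and it converges exponentially.

Finally, $u=u^*+G$ is bounded and $|(Au)_k|\le\pi/6+3r_0/2<\pi$. Equation (S3) gives $\tilde\theta^{(r)}\to\omega t/\varphi+\beta$, which completes the proof of Result 3.
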